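# Existence theory for pseudo-monotone evolution problems without an integration by parts formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existence theory for evolution problems with monotone or pseudo-monotone operators rests on an integration by parts formula in the solution space. We show that it is enough for the test functions to satisfy this formula, and only as an inequality. Every such family of test functions extends to a class in which all local, bounded, Bochner pseudo-monotone and Bochner coercive problems have a solution satisfying the energy inequality. Monotone problems are well posed in this class. No density, compactness or regularity in time is assumed. We deduce existence for parabolic variational inequalities with arbitrary time-dependent convex constraints, and for the $p$-Navier–Stokes equations with $p>6/5$ in every bounded open space-time set.

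## 1 Introduction

Monotonicity methods identify the weak limit of a non-linear term by using the limit of the approximate solutions as a test function. For steady problems this costs nothing, and it leads to Brezis' theorem [4] that bounded, coercive, pseudo-monotone operators are surjective. For the evolution problem
$$y'+\mathcal Ay=f\quad\text{in } I:=(0,T),\qquad y(0)=y_0\quad\text{in }H,\tag{1.1}$$
the same step requires that the unknown solution satisfy
$$\tfrac12\|y(t)\|_H^2-\tfrac12\|y(s)\|_H^2=\int_s^t\langle y',y\rangle\,d\tau .\tag{1.2}$$
In a fixed evolution triple this formula holds (cf. [16]). Continuing [15, 1], Kaltenbach and Růžička [14] introduced Bochner pseudo-monotonicity and Bochner coercivity and proved the following result. The terminology is recalled in Section 2.

**Theorem 1.1** ([14, Corollary 4.2]). Let $U=V\cap H$ come from a pre-evolution triple, let $1<p<\infty$, and let $A(t):U\to U^*$ satisfy (C.1)–(C.5). Then (1.1) has a solution in $\mathcal W:=\{v\in L^p(I,U)\mid v'\in L^{p'}(I,U^*)\}$ for all $y_0\in H$ and $f\in L^{p'}(I,U^*)$.

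The model application is the motion of a shear dependent fluid,
$$\partial_tu-\operatorname{div}S(Du)+\operatorname{div}(u\otimes u)+\nabla\pi=f,\qquad \operatorname{div}u=0\qquad\text{in }Q,\tag{1.3}$$
where $Du$ is the symmetric gradient, $S(D)=(\delta+|D|)^{p-2}D$ and $\delta\ge0$. Theorem 1.1 covers cylinders $Q=I\times\Omega$ over bounded domains $\Omega\subset\mathbb R^3$ when $p\ge 11/5$.

Outside a fixed triple, (1.2) is often unknown or false. For instance, if $Q$ is a cylinder with the slice $\{t=t_0\}$ removed, then $\chi_{(t_0,T)}(t)\psi(x)$ has initial value zero and time derivative zero in $Q$. Much of the literature therefore looks for hypotheses that restore (1.2) or provide a substitute.

- **Moving domains.** Equations of $p$-Laplace type are treated in Lipschitz space-time domains in [8]. Systems with a convex potential have variational solutions in open sets whose boundary is a null set [2, 22]. For (1.3), smoothly transported domains are treated in [19]. General moving domains are treated in [20] for linear $S$, where no non-linear stress has to be identified.
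- **Constraints.** For a constraint $y(t)\in K(t)$ one imposes a compatibility condition [16] or some continuity of $K(\cdot)$, see [11, 18]. Navier–Stokes inequalities with continuous obstacles are solved in [12].
- **Variable growth.** One assumes log-Hölder continuity of the exponent, in space-time [13] or at least in space [7].

There is also a classical way around (1.2). One extends the time derivative from the test functions to a maximal monotone operator and applies the surjectivity theorem of Browder and Brezis (cf. [6, 4, 5]). Such an extension, however, forgets the direction of time. It gives no bound in $L^\infty(I,H)$, no energy inequality, and no convergence at fixed times. It thus requires $\mathcal A$ to be pseudo-monotone on the whole Bochner–Lebesgue space. As explained in [14], this excludes the convective term and typical lower order terms.

The purpose of this paper is to remove (1.2) from the theory while keeping the operators of [14]. The main result, Theorem 4.1, only asks that differences of test functions satisfy (1.2) with "$\le$". Here is one consequence.

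**Theorem 1.2.** In the setting of Theorem 1.1, let $K(t)\subseteq U$, $t\in I$, be arbitrary closed convex sets containing $0$. Then there is $y\in L^p(I,U)\cap L^\infty(I,H)$ with $y(t)\in K(t)$ a.e. such that
$$\tfrac12\|y(t)-v(t)\|_H^2+\int_0^t\langle v'+\mathcal Ay-f,\,y-v\rangle_U\,d\tau\le\tfrac12\|y_0-v(0)\|_H^2\tag{1.4}$$
for every $v\in\mathcal W$ with $v(\tau)\in K(\tau)$ a.e., and for a.e. $t\in I$.

Theorem 4.1 also admits rough transport terms and energy spaces that vary measurably in time. Together with the Lipschitz truncation of [10, 3], it extends the existence theorem of Diening, Růžička and Wolf [10] from cylinders to general open sets.

**Theorem 1.3.** Let $p>6/5$ and let $Q\subset[0,T)\times\mathbb R^3$ be any bounded, relatively open set. Then (1.3) with the no-slip condition has a weak solution satisfying the energy inequality, for all data in the energy class.

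The precise statement is Example 5.1.

The proof of the main theorem has three ingredients.

1. We enlarge the given test functions to a countable *saturated* family. Any function that could consistently be added to it already lies in its closure. The construction is modelled on that of existentially closed structures.
2. We build approximate solutions from convex combinations of this family. This is a time-stepping version of the extension theorems of Kirszbraun and Debrunner–Flor (cf. [9, 17]). Weak convergence at fixed times follows from an argument of Opial type [21].
3. Without compactness, energy may escape weakly and return later. We store it in additional coordinates, in the spirit of a Naimark dilation.

By saturation, the weak limit of the approximations can be approximated *strongly* by test functions. This replaces (1.2).

Section 2 fixes the spaces and operators. Section 3 develops the three ingredients. Section 4 contains the existence theorem, and Section 5 the examples.

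## 2 Preliminaries

Throughout, $H$ is a real separable Hilbert space, $0<T<\infty$, and $\mathcal Y:=L^\infty(I,H)$.

### 2.1 Evolution spaces

**Definition 2.1.** An **evolution space** is a separable, reflexive Banach space $\mathcal X$, continuously contained in $L^1(I,H)$, such that $\varphi x\in\mathcal X$ and $\|\varphi x\|_{\mathcal X}\le\|\varphi\|_{L^\infty(I)}\|x\|_{\mathcal X}$ for all $\varphi\in L^\infty(I)$ and $x\in\mathcal X$.

A set $\mathcal K\subseteq\mathcal X$ is **admissible** if it is closed and convex, and $\chi_Jx+(1-\chi_J)\tilde x\in\mathcal K$ for all $x,\tilde x\in\mathcal K$ and all intervals $J\subseteq I$.

The duality pairing of an evolution space has a density in time.

**Lemma 2.2.** There is a bilinear map $[\cdot,\cdot]:\mathcal X^*\times\mathcal X\to L^1(I)$ such that, for all $\varphi\in L^\infty(I)$,
$$\langle\xi,\varphi x\rangle_{\mathcal X}=\int_I\varphi\,[\xi,x]\,d\tau,\qquad [\xi,\varphi x]=\varphi[\xi,x],\qquad\|[\xi,x]\|_{L^1(I)}\le\|\xi\|_{\mathcal X^*}\|x\|_{\mathcal X}.$$
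If $x$ is fixed and $\xi$ ranges over a bounded set, the functions $[\xi,x]$ are uniformly integrable.

*Proof.* If $|E_n|\to0$, then $\chi_{E_n}x$ is bounded in $\mathcal X$ and tends to $0$ in $L^1(I,H)$. By reflexivity it tends to $0$ weakly in $\mathcal X$. Hence $E\mapsto\langle\xi,\chi_Ex\rangle_{\mathcal X}$ is an absolutely continuous signed measure. Let $[\xi,x]$ be its density.

The first formula holds for simple $\varphi$, and then for all $\varphi$ by uniform approximation. It implies the other two. Finally, $\xi\mapsto[\xi,x]$ is a bounded linear map on a reflexive space, hence weakly compact. The Dunford–Pettis theorem gives the last claim. ∎

### 2.2 Operators

We write $x_n\rightharpoonup_Bx$ if $x_n\rightharpoonup x$ in $\mathcal X$, $x_n\overset{*}{\rightharpoonup}x$ in $\mathcal Y$, and $x_n(t)\rightharpoonup x(t)$ in $H$ for a.e. $t\in I$. Items (iii) and (iv) below are the notions of [14].

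**Definition 2.3.** An operator $\mathcal A:\mathcal X\cap\mathcal Y\to\mathcal X^*$ is

(i) **local** if, whenever $x=\tilde x$ a.e. in an interval $J$, we have $[\mathcal Ax,z]=[\mathcal A\tilde x,z]$ a.e. in $J$ for all $z\in\mathcal X$;

(ii) **bounded** if it maps bounded subsets of $\mathcal X\cap\mathcal Y$ to bounded subsets of $\mathcal X^*$;

(iii) **Bochner pseudo-monotone** if $x_n\rightharpoonup_Bx$ and $\limsup\langle\mathcal Ax_n,x_n-x\rangle_{\mathcal X}\le0$ imply
$$\langle\mathcal Ax,x-z\rangle_{\mathcal X}\le\liminf\langle\mathcal Ax_n,x_n-z\rangle_{\mathcal X}\quad\text{for all }z\in\mathcal X;$$

(iv) **Bochner coercive** if for all $f\in\mathcal X^*$ and $R\ge0$ the set of $x\in\mathcal X\cap\mathcal Y$ with
$$\tfrac12\|x(t)\|_H^2+\int_0^t[\mathcal Ax-f,x]\,d\tau\le R\quad\text{for a.e. }t\in I$$
is bounded in $\mathcal X\cap\mathcal Y$.

**Lemma 2.4.** Let $\mathcal A$ be local, bounded and Bochner pseudo-monotone, and let $x_n\rightharpoonup_Bx$.

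(i) If $\limsup\langle\mathcal Ax_n,x_n-x\rangle_{\mathcal X}\le0$, then $\mathcal Ax_n\rightharpoonup\mathcal Ax$ in $\mathcal X^*$. This applies in particular if $x_n\to x$ in $\mathcal X\cap\mathcal Y$.

(ii) For every interval $J\subseteq I$ we have $\liminf\int_J[\mathcal Ax_n,x_n-x]\,d\tau\ge0$.

*Proof.* **ad (i)** The sequence $(\mathcal Ax_n)$ is bounded. Each of its weak accumulation points $\xi$ satisfies $\langle\mathcal Ax,x-z\rangle_{\mathcal X}\le\langle\xi,x-z\rangle_{\mathcal X}$ for all $z$, so $\xi=\mathcal Ax$.

**ad (ii)** Put $z_n:=x+\chi_J(x_n-x)$. Then $z_n\rightharpoonup_Bx$, and by locality the integral equals $\langle\mathcal Az_n,z_n-x\rangle_{\mathcal X}$. A subsequence with a negative limit would contradict Definition 2.3 (iii) with $z=x$. ∎

### 2.3 Induced operators

Let $V$ be a separable, reflexive Banach space. Suppose that $V$ and $H$ are embedded in a common Hausdorff vector space and that $U:=V\cap H$, with the sum norm, is dense in $H$. This is a **pre-evolution triple** in the sense of [14]; we suppress the embeddings.

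For $1<p<\infty$, the space $\mathcal X=L^p(I,U)$ is an evolution space with $[\xi,x](t)=\langle\xi(t),x(t)\rangle_U$. The space $\mathcal W$ embeds into $C^0(\bar I,H)$, and its elements satisfy (1.2). For operators $A(t):U\to U^*$ consider the following conditions, for a.e. $t$ and all $v\in U$.

- **(C.1)** $A(t)$ is demi-continuous.
- **(C.2)** $A(\cdot)v$ is Bochner measurable.
- **(C.3)** $\|A(t)v\|_{U^*}\le\mathscr B(\|v\|_H)\big(c_3(t)+\|v\|_V^{p-1}\big)$, with $\mathscr B$ non-decreasing and $0\le c_3\in L^{p'}(I)$.
- **(C.4)** $A(t)$ is pseudo-monotone.
- **(C.5)** $\langle A(t)v,v\rangle_U\ge c_0\|v\|_V^p-c_1(t)\|v\|_H^2-c_2(t)$, with $c_0>0$ and $0\le c_1,c_2\in L^1(I)$.

**Proposition 2.5** ([14, Section 3]). Under (C.1)–(C.5), the induced operator $(\mathcal Ax)(t):=A(t)x(t)$ is bounded, Bochner pseudo-monotone and Bochner coercive.

Induced operators are clearly local. We also use a version of the compactness principle of Landes and Mustonen [15].

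**Lemma 2.6.** Let $U$ embed compactly into $H$. If $(x_n)$ is bounded in $L^p(I,U)\cap\mathcal Y$ and $x_n(t)\rightharpoonup x(t)$ in $H$ for a.e. $t$, then $x_n\to x$ in $L^1(I,H)$.

*Proof.* By weak compactness, $x\in L^p(I,U)$. The embedding of $H$ into $U^*$ is compact, so $x_n\to x$ in $L^1(I,U^*)$ by dominated convergence. Now apply Ehrling's inequality $\|z\|_H\le\eta\|z\|_U+c_\eta\|z\|_{U^*}$. ∎

## 3 Bochner monotonicity and saturation

Fix an evolution space $\mathcal X$. The space $\mathcal Z:=\mathcal X\times\mathcal X^*\times H$ is separable, and we always use its norm topology.

A **trajectory** is a triple $w=(v,h,a)\in\mathcal Z$ with $v\in\mathcal Y$. One should think of $h$ as the time derivative of $v$ and of $a$ as its initial value. Accordingly we set $v(0):=a$. The phrase "for a.e. $0\le s<t$" means for all $s<t$ in $[0,T)\setminus N$, where $N\subset I$ is a null set. Thus $s=0$ is always included.

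**Definition 3.1.** A set $\mathcal L$ of trajectories is **Bochner monotone** if any two elements $(v,h,a)$ and $(\tilde v,\tilde h,\tilde a)$ satisfy
$$\tfrac12\|v(t)-\tilde v(t)\|_H^2\le\tfrac12\|v(s)-\tilde v(s)\|_H^2+\int_s^t[h-\tilde h,v-\tilde v]\,d\tau\quad\text{for a.e. }0\le s<t.\tag{3.1}$$

For example, every subset of $\{(v,v',v(0))\mid v\in\mathcal W\}$ is Bochner monotone.

**Definition 3.2.** A **dilated trajectory** is a pair $\hat w=(w,\kappa)$ of a trajectory $w=(v,h,a)$ and a function $\kappa\in L^\infty(I,\ell^2)$. We put
$$\hat H:=H\times\ell^2,\qquad \hat v:=(v,\kappa),\qquad \hat v(0):=(a,0),$$
and write $\|\cdot\|$ for the norm of $\hat H$. Two dilated trajectories $\hat w_1,\hat w_2$ are **compatible** if
$$\tfrac12\|\hat v_1(t)-\hat v_2(t)\|^2\le\tfrac12\|\hat v_1(s)-\hat v_2(s)\|^2+\int_s^t[h_1-h_2,v_1-v_2]\,d\tau\quad\text{for a.e. }0\le s<t.$$

The next lemma provides the test functions.

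**Lemma 3.3 (Saturation).** Let $\mathcal K\subseteq\mathcal X$, and let $\mathcal L\subseteq\mathcal K\times\mathcal X^*\times H$ be Bochner monotone with $0\in\mathcal L$. There are pairwise compatible dilated trajectories $\hat w_k$, $k\ge0$, with $\hat w_0=0$ and $v_k\in\mathcal K$, such that the closure $\mathcal M$ of $\{w_k\mid k\ge0\}$ in $\mathcal Z$ contains $\mathcal L$ and has the following property.

Let $\hat w$ be a dilated trajectory with $v\in\mathcal K$, and let $0\le e\in L^\infty(I)$, with $e(0):=0$. If for every $k$ and a.e. $0\le s<t$
$$\tfrac12\|\hat v(t)-\hat v_k(t)\|^2+e(t)\le\tfrac12\|\hat v(s)-\hat v_k(s)\|^2+e(s)+\int_s^t[h-h_k,v-v_k]\,d\tau,\tag{3.2}$$
then $w\in\mathcal M$.

*Proof.* Let $(O_m)_{m\ge1}$ be a base of the topology of $\mathcal Z$. Let $\mathcal G_0$ be a countable dense subset of $\mathcal L$ containing $0$. We regard its elements as dilated trajectories with $\kappa=0$.

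Suppose $\mathcal G_{m-1}$ has been defined. Call a dilated trajectory $(w,\kappa)$ a *candidate at stage $m$* if

- $w\in O_m$ and $v\in\mathcal K$,
- the coordinates of $\kappa$ satisfy $\kappa^l=0$ for $l>m$, and
- it is compatible with every element of $\mathcal G_{m-1}$.

If there are candidates, add one of them to obtain $\mathcal G_m$. Otherwise set $\mathcal G_m:=\mathcal G_{m-1}$. Enumerate $\bigcup_m\mathcal G_m$ as $(\hat w_k)_{k\ge0}$, starting with $0$ and allowing repetitions. These elements are pairwise compatible, and $\mathcal L\subseteq\mathcal M$.

Now let $\hat w=(w,\kappa)$ and $e$ satisfy (3.2), and let $O_m$ contain $w$. Define
$$\tilde\kappa:=\Big(\kappa^1,\dots,\kappa^{m-1},\Big(2e+\sum_{l\ge m}|\kappa^l|^2\Big)^{1/2},0,0,\dots\Big).$$
If $\hat w_k\in\mathcal G_{m-1}$, then $\kappa_k^l=0$ for $l\ge m$, and therefore
$$\|(v,\tilde\kappa)-\hat v_k\|^2=\|\hat v-\hat v_k\|^2+2e.$$
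By (3.2), $(w,\tilde\kappa)$ is a candidate at stage $m$. Hence some candidate was added at that stage, and $O_m$ contains one of the $w_k$. This holds for every basic neighbourhood of $w$, so $w\in\mathcal M$. ∎

We next solve the problem against finitely many test functions. Let $\Sigma:=\{\alpha\in[0,1]^{n+1}\mid\sum_{i=0}^n\alpha_i=1\}$.

**Lemma 3.4 (Approximate solutions).** Let $\hat w_0,\dots,\hat w_n$ be pairwise compatible, and let $\mathcal A$ be local, bounded and Bochner pseudo-monotone. Let $f\in\mathcal X^*$, $y_0\in H$ and $\varepsilon>0$. Then there are a step function $\alpha:I\to\Sigma$ and non-increasing functions $\Phi_0,\dots,\Phi_n:[0,T]\to\mathbb R$ with the following property. Setting
$$\hat y=(y,\kappa):=\sum_i\alpha_i\hat v_i,\qquad g_k:=[f-\mathcal Ay-h_k,\,y-v_k],$$
we have for all $k\le n$
$$\Phi_k(0)=\tfrac12\|y_0-a_k\|_H^2,\qquad\Phi_k(T)\ge-\int_Ig_k\,d\tau,\tag{3.3}$$
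$$\Big|\Phi_k(t)+\int_0^tg_k\,d\tau-\tfrac12\|\hat y(t)-\hat v_k(t)\|^2\Big|\le\varepsilon\quad\text{for a.e. }t\in I.\tag{3.4}$$
In particular, with $\hat y(0):=(y_0,0)$, we have for a.e. $0\le s<t$
$$\tfrac12\|\hat y(t)-\hat v_k(t)\|^2\le\tfrac12\|\hat y(s)-\hat v_k(s)\|^2+\int_s^tg_k\,d\tau+2\varepsilon.\tag{3.5}$$

*Proof.* **1. Distances.** By compatibility, $\frac12\|\hat v_i-\hat v_j\|^2$ agrees a.e. with the sum of a bounded non-increasing function and an absolutely continuous one. Let $d_{ij}$ be its left-continuous representative on $(0,T]$, and put $d_{ij}(0):=\frac12\|a_i-a_j\|_H^2$. Then $d_{ij}$ has bounded variation and
$$d_{ij}(t)\le d_{ij}(s)+\int_s^t[h_i-h_j,v_i-v_j]\,d\tau\quad\text{for all }0\le s<t\le T.\tag{3.6}$$
For $\alpha\in\Sigma$ put $v_\alpha:=\sum_i\alpha_iv_i$, $\hat v_\alpha:=\sum_i\alpha_i\hat v_i$, and
$$P(\alpha,t):=\tfrac12\sum_{i,j}\alpha_i\alpha_jd_{ij}(t),\qquad\rho_k(\alpha,t):=\sum_i\alpha_id_{ik}(t)-P(\alpha,t),$$
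$$\gamma_k(\alpha):=[f-\mathcal Av_\alpha-h_k,\,v_\alpha-v_k].$$
In any Hilbert space and for $\beta\in\Sigma$,
$$\tfrac12\sum_i\beta_i\|z-z_i\|^2=\tfrac12\Big\|z-\sum_i\beta_iz_i\Big\|^2+\tfrac14\sum_{i,j}\beta_i\beta_j\|z_i-z_j\|^2.\tag{3.7}$$
Hence $\rho_k(\alpha,t)=\frac12\|\hat v_\alpha(t)-\hat v_k(t)\|^2$ for a.e. $t$. A second use of (3.7) and left continuity give, for all $t\in(0,T]$ and $\alpha,\beta\in\Sigma$,
$$\rho_k(\alpha,t)\ge0,\qquad\sum_k\beta_k\rho_k(\alpha,t)\ge P(\beta,t),\qquad\sum_k\alpha_k\rho_k(\alpha,t)=P(\alpha,t).\tag{3.8}$$
Since $\sum_k\alpha_k(v_\alpha-v_k)=0$, the term $f-\mathcal Av_\alpha$ cancels in the following sum:
$$\sum_k\alpha_k\gamma_k(\alpha)=\tfrac12\sum_{i,j}\alpha_i\alpha_j[h_i-h_j,v_i-v_j].$$
So (3.6) yields
$$P(\alpha,t)\le P(\alpha,s)+\int_s^t\sum_k\alpha_k\gamma_k(\alpha)\,d\tau\quad\text{for all }0\le s<t\le T.\tag{3.9}$$

**2. Choice of the time steps.** The elements $\xi=f-\mathcal Av_\alpha-h_k$ form a bounded subset of $\mathcal X^*$, and $|\gamma_k(\alpha)|\le\sum_i|[\xi,v_i]|$. By Lemma 2.2 the functions $\gamma_k(\alpha)$ are uniformly integrable. The $d_{ij}$ are left-continuous and have bounded variation.

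We can therefore choose $0=t_0<\dots<t_\mu=T$ such that on each $J_m:=(t_{m-1},t_m]$
$$\operatorname*{osc}_{J_m}\rho_k(\alpha,\cdot)+\int_{J_m}|\gamma_k(\alpha)|\,d\tau\le\varepsilon\quad\text{for all }\alpha\in\Sigma,\ k\le n.\tag{3.10}$$

**3. One time step.** Put $r_k^0:=\frac12\|y_0-a_k\|_H^2$. We construct $\alpha^m\in\Sigma$, $m=1,\dots,\mu$, such that the numbers $r_k^m:=\rho_k(\alpha^m,t_m)$ satisfy
$$r_k^m\le r_k^{m-1}+\int_{J_m}\gamma_k(\alpha^m)\,d\tau\quad\text{for all }k\le n.\tag{3.11}$$
Suppose the $r_k^{m-1}$ are known. Then $\sum_k\alpha_kr_k^{m-1}\ge P(\alpha,t_{m-1})$ for all $\alpha\in\Sigma$. This follows from (3.7) if $m=1$, and from (3.8) otherwise. Define
$$F_k(\alpha):=r_k^{m-1}+\int_{J_m}\gamma_k(\alpha)\,d\tau-\rho_k(\alpha,t_m).$$
These functions are continuous on $\Sigma$ by Lemma 2.4 (i). By (3.8) and (3.9), $\sum_k\alpha_kF_k(\alpha)\ge0$.

Let $F_k^-:=\max\{-F_k,0\}$ and $\lambda:=\sum_kF_k^-$. By Brouwer's theorem, Nash's map
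$$\alpha\mapsto\frac{\alpha+F^-(\alpha)}{1+\lambda(\alpha)}$$
has a fixed point $\alpha^m\in\Sigma$. At this point $\lambda\alpha^m=F^-$. If $\lambda>0$, then $F_k(\alpha^m)<0$ whenever $\alpha_k^m>0$, which contradicts $\sum_k\alpha_k^mF_k(\alpha^m)\ge0$. Thus $\lambda=0$, and this is (3.11).

**4. Conclusion.** Let $\alpha:=\alpha^m$ on $J_m$. By locality, $g_k=\gamma_k(\alpha^m)$ a.e. in $J_m$. Set $\Phi_k(0):=r_k^0$ and
$$\Phi_k:=r_k^m-\int_0^{t_m}g_k\,d\tau\quad\text{on }J_m.$$
By (3.11), $\Phi_k$ is non-increasing. Moreover, (3.3) holds because $r_k^\mu\ge0$, and (3.4) follows from (3.10). ∎

The approximations have no time derivative that we could estimate. Convergence at fixed times comes instead from the monotonicity of the functions $\Phi_k$.

**Lemma 3.5 (Convergence at fixed times).** Let $(\hat w_k)_{k\ge0}$ be pairwise compatible with $\hat w_0=0$, and fix $f$ and $y_0$. For each $n\ge1$ let $\hat y_n$, $g_k^n$, $\Phi_k^n$ be given by Lemma 3.4 with $\varepsilon=1/n$. The operator may depend on $n$. Assume that $\sup_{n\ge k}\|g_k^n\|_{L^1(I)}<\infty$ for each $k$.

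Then $(\hat y_n)$ is bounded in $L^\infty(I,\hat H)$. Moreover, there are $\hat y\in L^\infty(I,\hat H)$ and $0\le e\in L^\infty(I)$ such that, along a subsequence and for a.e. $t$,
$$\hat y_n(t)\rightharpoonup\hat y(t)\ \text{ in }\hat H,\qquad\tfrac12\|\hat y_n(t)-z\|^2\to\tfrac12\|\hat y(t)-z\|^2+e(t)\ \text{ for all }z\in\hat H.\tag{3.12}$$

*Proof.* The bound follows from (3.5) with $k=0$ and $s=0$.

For fixed $k$, (3.3) shows that the functions $t\mapsto\Phi_k^n(t)+\int_0^tg_k^n\,d\tau$ are uniformly bounded and have uniformly bounded variation. By Helly's theorem and a diagonal argument, they converge pointwise for every $k$ along one subsequence. By (3.4), $\|\hat y_n(t)-\hat v_k(t)\|^2$ then converges for all $k$ and a.e. $t$.

As $\hat v_0=0$, both $\|\hat y_n(t)\|^2$ and the scalar products $(\hat y_n(t),\hat v_k(t))$ converge. The bounded sequence $(\hat y_n(t))$ lies in the span of the $\hat v_k(t)$, so it has a weak limit $\hat y(t)$. The function $\hat y$ is measurable by Pettis' theorem. Take $e(t):=\frac12\lim\|\hat y_n(t)\|^2-\frac12\|\hat y(t)\|^2$. ∎

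## 4 Existence theorem

**Theorem 4.1 (Main theorem).** Let $\mathcal X$ be an evolution space and let $\mathcal K\subseteq\mathcal X$ be admissible. Let $\mathcal L\subseteq\mathcal K\times\mathcal X^*\times H$ be Bochner monotone with $0\in\mathcal L$. Then there is a closed set $\mathcal M$ of trajectories with $\mathcal L\subseteq\mathcal M\subseteq\mathcal K\times\mathcal X^*\times H$ and the following properties.

(i) Any two elements of $\mathcal M$ satisfy (3.1) for $s=0$ and a.e. $t\in I$.

(ii) For every local, bounded, Bochner pseudo-monotone and Bochner coercive operator $\mathcal A$, every $f\in\mathcal X^*$ and every $y_0\in H$, there is $y\in\mathcal K\cap\mathcal Y$ with
$$(y,\ f-\mathcal Ay,\ y_0)\in\mathcal M.\tag{4.1}$$
In particular, for all $(v,h,a)\in\mathcal L$ and a.e. $t\in I$,
$$\tfrac12\|y(t)-v(t)\|_H^2+\int_0^t[h+\mathcal Ay-f,\,y-v]\,d\tau\le\tfrac12\|y_0-a\|_H^2.\tag{4.2}$$

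(iii) If $\mathcal X=L^p(I,U)$ and $U$ embeds compactly into $H$, then $\mathcal M$ can be chosen Bochner monotone.

Theorem 1.2 is the case
$$\mathcal K=\{x\in L^p(I,U)\mid x(t)\in K(t)\text{ a.e.}\},\qquad\mathcal L=\{(v,v',v(0))\mid v\in\mathcal W\cap\mathcal K\},$$
combined with Proposition 2.5. For a linear space of test functions, (4.2) contains the usual weak formulation.

**Corollary 4.2.** Let $\mathcal X,\mathcal K,\mathcal A,f,y_0$ be as in Theorem 4.1. Let $\mathcal D\subseteq\mathcal K\cap C^0(\bar I,H)$ be a linear space, and let $L:\mathcal D\to\mathcal X^*$ be linear with
$$\int_0^t[Lv,v]\,d\tau=\tfrac12\|v(t)\|_H^2-\tfrac12\|v(0)\|_H^2\quad\text{for all }v\in\mathcal D,\ t\in I.\tag{4.3}$$
Then there is $y\in\mathcal K\cap\mathcal Y$ such that, for all $v\in\mathcal D$ and a.e. $t\in I$,
$$(y(t),v(t))_H+\int_0^t\big([\mathcal Ay-f,v]-[Lv,y]\big)\,d\tau=(y_0,v(0))_H,\tag{4.4}$$
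$$\tfrac12\|y(t)\|_H^2+\int_0^t[\mathcal Ay-f,y]\,d\tau\le\tfrac12\|y_0\|_H^2.\tag{4.5}$$

*Proof.* Apply Theorem 4.1 to $\mathcal L=\{(v,Lv,v(0))\mid v\in\mathcal D\}$. Inequality (4.2) with $v=0$ is (4.5). If we insert $mv$ with $m\in\mathbb Z$ into (4.2), the terms quadratic in $m$ cancel by (4.3). Hence the coefficient of $m$ vanishes, which is (4.4). ∎

**Remark 4.3.** (i) The set $\mathcal M$ does not depend on $\mathcal A$, $f$ or $y_0$. If $\mathcal A$ is also monotone, then by locality and Theorem 4.1 (i) two solutions of (4.1) satisfy
$$\tfrac12\|y(t)-\tilde y(t)\|_H^2\le\tfrac12\|y_0-\tilde y_0\|_H^2+\int_0^t[f-\tilde f,y-\tilde y]\,d\tau.$$
So the solution of (4.1) is unique, depends causally on $f$, and depends non-expansively on $y_0$.

(ii) The set $\mathcal L$ may contain further monotone terms. If $M(t)\subseteq U\times U^*$ are arbitrary monotone graphs through the origin, one can use the triples $(v,v'+m,v(0))$ with $v\in\mathcal W$, $m\in\mathcal X^*$ and $m(t)\in M(t)v(t)$.

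(iii) The extension $\mathcal M$ is not canonical. We do not claim uniqueness for (4.2) or (4.4) alone, and these relations carry only as much information as there are test functions. We do not know whether compactness is needed in Theorem 4.1 (iii).

**Proof** (of Theorem 4.1).

**1. Choice of $\mathcal M$.** Let $(\hat w_k)$ and $\mathcal M$ be given by Lemma 3.3. Compatibility with $s=0$ implies
$$\tfrac12\|v_i(t)-v_j(t)\|_H^2\le\tfrac12\|a_i-a_j\|_H^2+\int_0^t[h_i-h_j,v_i-v_j]\,d\tau\quad\text{for a.e. }t.$$
Convergence in $\mathcal X$ implies a.e. convergence in $H$ along a subsequence, so this inequality passes to the closure. Comparison with $w_0=0$ shows that the first components of elements of $\mathcal M$ lie in $\mathcal Y$. This proves (i).

**2. Approximation and a priori estimates.** Let $\mathcal A,f,y_0$ be given. Apply Lemma 3.4 to $\hat w_0,\dots,\hat w_n$ with $\varepsilon=1/n$, and call the result $\hat y_n=(y_n,\kappa_n)$. Since $\mathcal K$ is admissible, $y_n\in\mathcal K$. Inequality (3.5) with $k=0$ and $s=0$ gives
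$$\tfrac12\|y_n(t)\|_H^2+\int_0^t[\mathcal Ay_n-f,y_n]\,d\tau\le\tfrac12\|y_0\|_H^2+2.$$
By Bochner coercivity, $(y_n)$ is bounded in $\mathcal X\cap\mathcal Y$. Hence $(\mathcal Ay_n)$ is bounded in $\mathcal X^*$, and $(g_k^n)_{n\ge k}$ is bounded in $L^1(I)$ for each $k$.

**3. Passage to the limit.**

**3.1 Convergence of the approximations.** Lemma 3.5 provides a subsequence, a function $\hat y=(y,\kappa)$ and a function $e$ satisfying (3.12). By dominated convergence, $y_n\overset{*}{\rightharpoonup}y$ in $\mathcal Y$. As $(y_n)$ is bounded in the reflexive space $\mathcal X$, it follows that $y_n\rightharpoonup_By$ and $y\in\mathcal K$. Passing to a further subsequence, $\mathcal Ay_n\rightharpoonup\xi$ in $\mathcal X^*$.

**3.2 The limit belongs to $\mathcal M$.** We decompose
$$g_k^n=[f-h_k,y_n-v_k]-[\mathcal Ay_n,y-v_k]-[\mathcal Ay_n,y_n-y].$$
The first two terms converge weakly in $L^1(I)$. Hence, for every interval $J$,
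$$\int_Jg_k^n\,d\tau+\int_J[\mathcal Ay_n,y_n-y]\,d\tau\longrightarrow\int_J[f-\xi-h_k,\,y-v_k]\,d\tau.\tag{4.6}$$
By Lemma 2.4 (ii),
$$\limsup_{n\to\infty}\int_s^tg_k^n\,d\tau\le\int_s^t[f-\xi-h_k,\,y-v_k]\,d\tau.$$
Let $n\to\infty$ in (3.5) and use (3.12). The result is (3.2) for the trajectory $w:=(y,f-\xi,y_0)$, its dilation $(w,\kappa)$ and the function $e$. Lemma 3.3 yields $w\in\mathcal M$.

**3.3 Identification of $\xi$.** Since $\Phi_k^n$ is non-increasing, (3.3) gives $\int_Ig_k^n\,d\tau\ge-\frac12\|y_0-a_k\|_H^2$. Inserting this into (4.6) with $J=I$, we obtain for every $k$
$$\limsup_{n\to\infty}\langle\mathcal Ay_n,y_n-y\rangle_{\mathcal X}\le\tfrac12\|y_0-a_k\|_H^2+\langle f-\xi-h_k,\,y-v_k\rangle_{\mathcal X}.$$
By Step 3.2, $(y,f-\xi,y_0)$ lies in the norm closure of the triples $(v_k,h_k,a_k)$. So the right-hand side can be made arbitrarily small, and the upper limit is at most $0$. Lemma 2.4 (i) gives $\xi=\mathcal Ay$. This proves (4.1), and (4.2) follows from (i).

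**4. The compact case.** Carry out the construction of Lemma 3.3 using only candidates with $\kappa=0$. Its conclusion then holds whenever $\kappa=0$ and $e=0$ in (3.2). The set $\{w_k\}$ is now Bochner monotone, and so is its closure $\mathcal M$.

In Step 2 we have $\kappa_n=0$. In Step 3.1, Lemma 2.6 gives $y_n\to y$ in $L^1(I,H)$, so $e=0$. The remaining steps are unchanged. This proves (iii). ∎

## 5 Examples

In the first two examples, $\Omega\subset\mathbb R^3$ is a bounded domain and $p>6/5$. For open $G\subseteq\Omega$, let $\mathcal V(G)$ be the space of solenoidal fields in $C_0^\infty(G)^3$. Let $V$ and $H$ be the closures of $\mathcal V(\Omega)$ in $W^{1,p}$ and $L^2$. Then $U=V$ embeds compactly into $H$. The data are $u_0\in H$ and $f\in L^{p'}(I,V^*)$.

Fix $\theta\in C_0^\infty(\mathbb R,[0,1])$ with $\theta=1$ on $[0,1]$. Put $G_n(z):=\theta(|z|/n)\,z\otimes z$ and
$$\langle A_nv,\phi\rangle_V:=\int_\Omega\big(S(Dv)-G_n(v)\big):\nabla\phi\,dx.$$
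With $\Theta_n'(r)=r\theta(r/n)$ we have $G_n(v):\nabla v=v\cdot\nabla\Theta_n(|v|)$. Therefore
$$\int_\Omega G_n(v):\nabla v\,dx=0\quad\text{for all }v\in V.\tag{5.1}$$
The operator $A_n$ is the sum of a continuous monotone operator and a strongly continuous operator with bounded range. By (5.1) and Korn's inequality it satisfies (C.1)–(C.5).

**Example 5.1 ($p$-Navier–Stokes equations in an arbitrary open set).** Let $Q\subseteq[0,T)\times\Omega$ be relatively open, with slices $\Omega(t)$. Let $V(t)$ be the closure of $\mathcal V(\Omega(t))$ in $V$. Let $\mathcal D$ be the space of smooth solenoidal fields on $[0,T)\times\Omega$ with compact support in $Q$.

Then there is $u\in L^p(I,V)\cap L^\infty(I,H)$ with $u(t)\in V(t)$ a.e. such that, for all $\phi\in\mathcal D$ and a.e. $t$,
$$(u(t),\phi(t))_H+\int_0^t\!\!\int_\Omega\big(S(Du)-u\otimes u\big):\nabla\phi-u\cdot\partial_t\phi\,dx\,d\tau=(u_0,\phi(0))_H+\int_0^t\langle f,\phi\rangle_V\,d\tau,\tag{5.2}$$
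$$\tfrac12\|u(t)\|_H^2+\int_0^t\!\!\int_\Omega S(Du):Du\,dx\,d\tau\le\tfrac12\|u_0\|_H^2+\int_0^t\langle f,u\rangle_V\,d\tau.\tag{5.3}$$

The proof uses the following local result of Breit, Diening and Schwarzacher [3, Theorem 2.16 and Corollary 2.17].

> Let $Q_0=I_0\times B_0$ be a cylinder and $1<\sigma<\min\{p,p'\}$. Let $z_n$ be solenoidal, with $z_n\rightharpoonup0$ in $L^p(I_0,W^{1,p}(B_0))$, $z_n\to0$ in $L^\sigma(Q_0)$, and $(z_n)$ bounded in $L^\infty(I_0,L^\sigma(B_0))$. Assume that $\partial_tz_n=\operatorname{div}(F_{1,n}+F_{2,n})$ against solenoidal test fields, where $F_{1,n}\rightharpoonup0$ in $L^{p'}(Q_0)$ and $F_{2,n}\to0$ in $L^\sigma(Q_0)$. Let $\zeta$ be smooth with $\chi_{\frac18Q_0}\le\zeta\le\chi_{\frac16Q_0}$. Then there are open sets $O_{n,k}$ such that, for every $\Xi\in L^{p'}(Q_0)$ and all large $k$,
> $$\limsup_{n\to\infty}|O_{n,k}|\le c\,2^{-k},\qquad\limsup_{n\to\infty}\Big|\int_{Q_0\setminus O_{n,k}}(F_{1,n}+\Xi):\nabla z_n\,\zeta\,dx\,d\tau\Big|\le c\,2^{-k/p}.$$

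*Proof.* **1. Approximation.** Apply Corollary 4.2 to $A_n$, with $L=\partial_t$ on $\mathcal D$ and $\mathcal K=\{x\mid x(t)\in V(t)\text{ a.e.}\}$. We obtain $u_n\in\mathcal K$ satisfying (5.3), and satisfying (5.2) with $G_n(u_n)$ in place of $u\otimes u$.

By (5.3), $(u_n)$ is bounded in $L^p(I,V)\cap L^\infty(I,H)$, and hence in $L^{5p/3}(I\times\Omega)$. Along a subsequence, $u_n\rightharpoonup u\in\mathcal K$ in $L^p(I,V)$ and $S(Du_n)\rightharpoonup\bar S$ in $L^{p'}$. Moreover, $G_n(u_n)$ converges weakly in $L^{5p/6}$.

**2. Strong convergence.** By the equation, $(u_n(t),\phi(t))_H$ converges for a.e. $t$. Since $\mathcal D$ is separable in $C^0(\bar I,H)$, the null set can be chosen independently of $\phi$.

As $Q$ is open, every element of $\mathcal V(\Omega(t))$ has the form $\phi(t)$ with $\phi\in\mathcal D$. Also, $u_n(t)$ lies in the $H$-closure of $\mathcal V(\Omega(t))$. Thus $u_n(t)$ converges weakly in $H$ for a.e. $t$, necessarily to $u(t)$.

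By Lemma 2.6, $u_n\to u$ in $L^1(I,H)$. Fix $1<\sigma<\min\{5p/6,p'\}$. Vitali's theorem gives $u_n\to u$ in $L^{2\sigma}$ and $G_n(u_n)\to u\otimes u$ in $L^\sigma$. In particular, (5.2) holds with $\bar S$ in place of $S(Du)$.

**3. Identification of the stress.** Let $Q_0$ be a cylinder compactly contained in $Q\cap(I\times\Omega)$. Apply the quoted result with
$$z_n=u_n-u,\quad F_{1,n}=S(Du_n)-\bar S,\quad F_{2,n}=u\otimes u-G_n(u_n),\quad\Xi=\bar S-S(Du).$$
It shows that the non-negative functions $(S(Du_n)-S(Du)):(Du_n-Du)$ tend to $0$ in measure on $\frac18Q_0$.

By Egorov's theorem, a subsequence converges uniformly on sets $E$ that exhaust $\frac18Q_0$ up to a null set. On each such set,
$$\int_ES(Du_n):Du_n\to\int_E\bar S:Du,$$
so Minty's argument in $L^p(E)$ gives $\bar S=S(Du)$ a.e. in $E$. Hence $\bar S=S(Du)$ a.e. in $Q$. The same holds outside $Q$, where $Du_n=Du=0$ a.e. This proves (5.2).

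Finally, (5.3) passes to the limit by weak lower semi-continuity of $\|\cdot\|_H$ and the inequality
$$S(Du_n):Du_n\ge S(Du_n):Du+S(Du):(Du_n-Du).\qquad∎$$

**Example 5.2 (Fluids with arbitrary convex constraints).** Let $K(t)\subseteq V$ be arbitrary closed convex sets containing $0$, and let $\mathcal K=\{x\in L^p(I,V)\mid x(t)\in K(t)\text{ a.e.}\}$. Examples are the constraints $|v|\le\psi(t,\cdot)$ and $|Dv|\le\psi(t,\cdot)$, where $\psi:I\times\Omega\to[0,\infty]$ is merely measurable.

If $p\ge11/5$, there is $u\in\mathcal K\cap L^\infty(I,H)$ such that, for all $v\in\mathcal K\cap\mathcal W$ and a.e. $t$,
$$\tfrac12\|u(t)-v(t)\|_H^2+\int_0^t\Big(\langle v'-f,u-v\rangle_V+\int_\Omega S(Du):D(u-v)+u\otimes u:\nabla v\,dx\Big)d\tau\le\tfrac12\|u_0-v(0)\|_H^2.\tag{5.4}$$
In the Navier–Stokes case $p=2$, the same holds for all $v\in\mathcal K\cap\mathcal W\cap L^4(I,V)$.

*Proof.* For $p\ge11/5$ the full operator satisfies (C.1)–(C.5) by [14, Example 5.1], and Theorem 1.2 applies.

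Let $p=2$. Choose a sequence $(v_k)$ with $v_0=0$ that is dense in $\mathcal K\cap\mathcal W\cap L^4(I,V)$ for the norm of $\mathcal W\cap L^4(I,V)$. Apply Lemma 3.4 to $A_n$ and the trajectories $(v_k,v_k',v_k(0))$, $k\le n$, with $\kappa_k=0$ and $\varepsilon=1/n$. Call the result $u_n$. It belongs to $\mathcal K$.

By (3.5) with $k=0$ and (5.1), $(u_n)$ is bounded in $L^2(I,V)\cap L^\infty(I,H)$. Since $\|z\|_{L^4}^2\le c\|z\|_H^{1/2}\|z\|_V^{3/2}$, the sequence $(G_n(u_n))$ is bounded in $L^{4/3}(I,L^2(\Omega))$. By (5.1),
$$g_k^n=\langle f-v_k',u_n-v_k\rangle_V-\int_\Omega Du_n:D(u_n-v_k)+G_n(u_n):\nabla v_k\,dx,$$
which is bounded in $L^1(I)$ for each $k$.

Lemmas 3.5 and 2.6 give a subsequence with $u_n\rightharpoonup_Bu\in\mathcal K$ and $u_n\to u$ in $L^1(I,H)$. Hence $G_n(u_n)\rightharpoonup u\otimes u$ in $L^{4/3}(I,L^2(\Omega))$. Weak lower semi-continuity in (3.5) with $s=0$ yields (5.4) for each $v_k$. The general case follows by density. ∎

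The last example uses an evolution space that is not of the form $L^p(I,U)$.

**Example 5.3 (Systems with rough drift and anisotropic growth).** Let $\Omega\subset\mathbb R^d$ be a bounded domain, and let $Q\subseteq[0,T)\times\Omega$ be relatively open. Let $b\in L^2(I\times\Omega)^d$ be solenoidal, and let $p_1,\dots,p_d$ be measurable functions of $(t,x)$ with values in a compact subset of $(1,\infty)$.

Let $a(t,x,\eta)=(a_1,\dots,a_d)\in(\mathbb R^N)^d$ be a Carathéodory function, monotone in $\eta\in(\mathbb R^N)^d$, with
$$\sum_i|a_i|^{p_i'}\le c+c\sum_i|\eta_i|^{p_i},\qquad\sum_ia_i\cdot\eta_i\ge c^{-1}\sum_i|\eta_i|^{p_i}-c.$$
Put $H=L^2(\Omega)^N$ and
$$\mathcal X=\{u\in L^2(I\times\Omega)^N\mid\partial_iu\in L^{p_i(\cdot)}(I\times\Omega)^N,\ i=1,\dots,d\}.$$
Let $\mathcal K$ be the closure of $\mathcal D:=C_0^\infty(Q)^N$ in $\mathcal X$. Then, for all $u_0\in H$ and $f\in\mathcal X^*$, the problem
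$$\partial_tu+(b\cdot\nabla)u-\operatorname{div}a(t,x,\nabla u)=f\quad\text{in }Q,\qquad u(0)=u_0,$$
has a solution $u\in\mathcal K\cap L^\infty(I,H)$ in the sense of (4.4), with $L=\partial_t+b\cdot\nabla$. This solution satisfies the energy inequality (4.5).

*Proof.* The space $\mathcal X$ is isometric to a closed subspace of a product of separable, reflexive Lebesgue spaces, and is thus an evolution space. The subspace $\mathcal K$ is invariant under multiplication by smooth functions of $t$. By dominated convergence it is also invariant under multiplication by $\chi_J$, so it is admissible.

The operator $L$ maps $\mathcal D$ into $L^2(I\times\Omega)^N\subseteq\mathcal X^*$. It satisfies (4.3) because $b$ is solenoidal.

The operator given by $\langle\mathcal Au,\phi\rangle_{\mathcal X}=\int_{I\times\Omega}a(t,x,\nabla u):\nabla\phi$ is local, bounded, hemi-continuous and monotone on $\mathcal X$. Hence it is pseudo-monotone, and in particular Bochner pseudo-monotone.

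Every $f\in\mathcal X^*$ has the form $\langle f,\phi\rangle_{\mathcal X}=\int f_0\cdot\phi+\sum_i\int f_i\cdot\partial_i\phi$ with $f_0\in L^2$ and $f_i\in L^{p_i'(\cdot)}$. So Young's and Gronwall's inequalities show that $\mathcal A$ is Bochner coercive. Corollary 4.2 applies. ∎
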